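# Irreducible cost of drift induced by dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle can drift because its friction coefficient, while positive, differs for opposite velocities. Part of the entropy it produces is invisible in the Smoluchowski limit. We minimize this hidden part over all antisymmetric modulations of the friction coefficient and find that the answer is decided by the dimension $d$. At a given drift velocity and small mass $m$, the minimum vanishes as $\sqrt m$ for $d=1$ and as $1/\ln(1/m)$ for $d=2$. For $d\ge3$ it tends to a positive limit. We obtain the sharp constants and construct friction laws that attain them. In three dimensions the efficiency of force generation of an overdamped particle cannot exceed $1-4/(3\pi)$. In one and two dimensions reversible operation can be approached, and we determine how fast the power must then vanish.

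---

Self-propelled particles are commonly described by overdamped equations with a prescribed active velocity [1,2]. Such equations can reproduce the trajectories and still miss a finite part of the entropy production, which is carried by the eliminated velocity variable [3–6]. It is then natural to ask whether this hidden cost belongs to a particular model or is imposed by the mechanism of propulsion.

García-García, Collet and Truskinovsky [7] proposed a mechanism in which thermal noise is rectified by a positive, direction-dependent friction coefficient. They formulated it for a vector velocity and solved the one-dimensional case $\hat\gamma(v)=\gamma(1+\epsilon\,\mathrm{sgn}\,v)$. In the limit $m\to0$, $\epsilon\sim\sqrt m$, they obtained

$$\dot S=\frac{\gamma}{T}\left(|\mathbf v_s|^2+K\,|\mathbf v_a|^2\right)\tag{1}$$

with $K=\pi/2-1$. Here $\mathbf v_s$ is the mean velocity under a load $\mathbf f$, the active drift is $\mathbf v_a=\mathbf v_s-\mathbf f/\gamma$, and $k_B=1$. The overdamped description accounts only for the first term.

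The general bounds on mean currents, namely the entropic bound [8] and the Jensen bound [9], give $K\ge0$. The excess over them has recently been written as a variance for underdamped dynamics [10], and minimized at fixed current for overdamped dynamics, where it can vanish [11]. Underdamped uncertainty relations [12,13] tie dissipation to current fluctuations. None of these works determines how small $K$ can be when friction does the driving.

In this Letter we solve this problem in the Smoluchowski limit, in every dimension and under load. The anomaly found in [7] turns out to be removable for $d=1$, marginally removable for $d=2$, and unavoidable for $d\ge3$. We then derive the resulting limits on efficiency and power. Complete proofs are in the Supplemental Material (SM) below.

Consider a particle in $\mathbb R^d$ obeying

$$m\dot{\mathbf v}=-\gamma[1-\alpha(\mathbf v)]\,\mathbf v+\mathbf f+\boldsymbol\xi,\tag{2}$$

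with $\langle\xi_i(t)\xi_j(t')\rangle=2\gamma T\delta_{ij}\delta(t-t')$. Fix $0<\epsilon<1$. We call a friction law *admissible* if $\alpha$ is measurable and

$$\alpha(-\mathbf v)=-\alpha(\mathbf v),\qquad|\alpha|\le\epsilon .$$

The law may depend on $m$. Its friction coefficient is strictly positive, and its nonlinear force is even in $\mathbf v$. The model of [7] corresponds to $\alpha\propto v_1/|\mathbf v|$.

We measure velocity in units of $\sqrt{T/m}$ and time in units of $m/\gamma$, so that

$$\dot{\mathbf v}=-\mathbf v+\mathbf g+\mathbf f+\sqrt2\,\boldsymbol\xi,\qquad\mathbf g=\alpha\mathbf v,$$

with unit white noise. Write $r=|\mathbf v|$, $\hat{\mathbf v}=\mathbf v/r$ and $\hat v_1=\cos\vartheta$. Let $\rho$ be the stationary density and $M$ the standard Maxwellian, with averages $\langle\cdot\rangle$ and $\langle\cdot\rangle_0$. As in [7,14], the entropy production is the quadratic form of the irreversible current:

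$$\dot S=\frac\gamma m\,\sigma,\qquad\sigma=\langle|\mathbf u|^2\rangle,\qquad\mathbf u=\nabla\ln(\rho/M).\tag{3}$$

The reduced mean velocity is $\mathbf V=\langle\mathbf v\rangle=\langle\mathbf u\rangle$. The reduced active drift is $\mathbf A=\mathbf V-\mathbf f=\langle\mathbf g\rangle$, and $A=|\mathbf A|=|\mathbf v_a|\sqrt{m/T}$ is assumed nonzero. Then (1) holds at any mass with

$$K=h/A^2,\qquad h=\langle|\mathbf u-\mathbf V|^2\rangle .$$

In the Smoluchowski limit $A\to0$ while $|\mathbf V|/A$ stays bounded. This includes free motion and stall. Define

$$K_d(A)=\begin{cases}\dfrac13\sqrt{\dfrac2\pi}\,\dfrac A\epsilon,&d=1,\\[3mm]\dfrac{\pi}{2\ln(1/A)},&d=2,\\[3mm]\kappa_d=\dfrac{\theta_d}{1-\theta_d},&d\ge3,\end{cases}\tag{4}$$

where

$$\theta_d=\frac{(d-1)(d-2)}{2d}\left[\frac{\Gamma\big((d-1)/2\big)}{\Gamma(d/2)}\right]^2 .$$

Our main result is that (4) is the minimal hidden cost, in the following sense.

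**(i)** Every sequence of admissible laws and loads with $A\to0$ and $|\mathbf V|/A$ bounded satisfies $\liminf K/K_d(A)\ge1$.

**(ii)** For every physical load $\mathbf f$ and every $\mathbf v_a\neq0$ there are explicit admissible laws for which, as $m\to0$, the active drift tends to $\mathbf v_a$ and $K/K_d(A)\to1$. Their trajectories converge to those of the same overdamped equation as in [7],

$$\dot{\mathbf x}=\mathbf f/\gamma+\mathbf v_a+\sqrt{2T/\gamma}\,\boldsymbol\xi .\tag{5}$$

Statement (i) also covers the scaling used in [7], where the friction contrast shrinks with $m$. In three dimensions

$$\kappa_3=\frac4{3\pi-4}\approx0.737,$$

so the best three-dimensional law hides more entropy than the one-dimensional law of [7], for which $K\approx0.571$.

To see the origin of the obstruction, note that drag is collinear with velocity. It changes the speed but cannot turn the particle. At zero load the direction $\hat{\mathbf v}$ is therefore a time-changed Brownian motion on the sphere, as in the classical skew-product decomposition [15]. For $d\ge3$ this gives the sum rule

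$$\int_0^\infty r^{d-3}\rho(r\hat{\mathbf v})\,dr\quad\text{is independent of }\hat{\mathbf v},\tag{6}$$

whatever the function $\alpha$. A shifted Maxwellian, the only density with $h=0$, violates it.

Under load, the first harmonic of the sum rule reads $\langle(\mathbf u-\mathbf f)\cdot\nabla\hat v_1\rangle=0$. We combine it with the Cauchy–Schwarz argument of [8] and with Hardy's inequality. The result holds at any mass and load, for all $d\ge3$:

$$\frac1{\sqrt{1+K}}\le\sqrt{1-\theta_d}+2.1\sqrt{\frac{m\dot S}{\gamma}} .\tag{7}$$

The argument needs $|\nabla\hat v_1|^2\sim r^{-2}$ to be integrable at $\mathbf v=0$, which is why the dimension matters. For $d\le2$ the test function $\hat v_1$ must be cut off at small speeds. The error is then controlled by the bound $|\mathbf g|\le\epsilon r$, which says that friction cannot push a particle at rest. This yields the first two lines of (4).

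The optimal laws act most strongly on slow particles. For $d=1$ one takes

$$g(v)=\min(\epsilon|v|,\delta),\qquad\delta\simeq A .\tag{8}$$

For $d=3$, with the first axis along the drift, one takes

$$\mathbf g\propto\left\{1+\frac2{r^2}\left[1-e^{r^2/2}\operatorname{erfc}\!\left(\frac r{\sqrt2}\right)\right]\right\}\cos\vartheta\;\hat{\mathbf v},$$

regularized at $r\sim\sqrt{A/\epsilon}$. The SM gives one construction for all $d\ge2$.

The obstruction persists in external fields. Let $d\ge3$, and let $\mathbf f$ and $\alpha$ depend periodically on position, with $\mathbf f$ continuous. Suppose that, as $m\to0$, the stationary density, particle flux and active flux converge weakly to fields $n>0$, $\mathbf j$ and $n\mathbf v_a$. Then

$$\liminf_{m\to0}\dot S\ \ge\ \frac\gamma T\int\left(\frac{|\mathbf j|^2}n+\kappa_d\,n|\mathbf v_a|^2\right)d\mathbf x .\tag{9}$$

The first term is the overdamped entropy production. The second is present even if a potential stops the flux altogether, and by (ii) its coefficient cannot be increased.

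We turn to the performance of the particle as a motor. Its power, in units of $\gamma T/m$, is $W=-\mathbf f\cdot\mathbf V$. The force-generation and thermodynamic efficiencies defined in [7] are

$$\eta_a=\frac{A^2}{\sigma+W-\mathbf f\cdot\mathbf A}=\frac1{1+K},\qquad\eta_T=\frac W{W+\sigma}.$$

Optimizing the load gives $\eta_T\le(\sqrt{1+K}-\sqrt K)^2$, an expression of Kedem–Caplan type [16]. In the Smoluchowski limit, the best efficiencies of a three-dimensional particle are therefore

$$\eta_a=1-\frac4{3\pi}\approx0.576,\qquad\eta_T=\frac{\sqrt{3\pi}-2}{\sqrt{3\pi}+2}\approx0.211 .\tag{10}$$

Now drop the assumption of small mass. Let $P_d(\Delta)$ be the supremum of $W$ over all admissible laws and loads with $W>0$ and $\eta_T\ge1-\Delta$. As $\Delta\to0$,

$$P_1\simeq\frac{486\pi}{3125}\,\epsilon^2\Delta^5,\qquad\ln P_2\simeq-\frac{4\pi}{\Delta^2},\tag{11}$$

where $\simeq$ means that the ratio tends to one. For $d\ge3$ no such motor exists once $\Delta$ is below a positive threshold depending only on $d$. General power–efficiency relations [8,17] bound the power by a quantity linear in $\Delta$. For friction-driven motors the exact laws are much more restrictive.

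The one-dimensional optimum has a simple counterpart in the circuit analogue of [7], where velocity is replaced by current. The law (8) is a monotone, piecewise linear voltage–current characteristic. Its slopes are $R(1\pm\epsilon)$ on the two sides of zero current, and they return to $R$ beyond a threshold. Lowering the threshold trades current for efficiency. In higher dimensions the same remedy works if lift forces are allowed: the dissipative but non-collinear law $\mathbf g=\min(\epsilon r,\delta)\mathbf e_1$ has $K\to0$ for every $d$. Thus $\kappa_d$ is the price of steering by drag alone.

To conclude, we have replaced the model-specific coefficient $\pi/2-1$ by a sharp lower bound over all laws of the form (2). It shows that the Smoluchowski description can be made thermodynamically faithful in one and two dimensions, but not in three. Our statements concern the entropy production (3), which does not resolve the internal workings of the device that modulates the friction. The exact minimum at finite $A$, and the effect of modulating the symmetric part of the friction coefficient, remain open.

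---

## Supplemental Material

We use reduced units and write $\|X\|^2=\langle|X|^2\rangle$ and $\|X\|_0^2=\langle|X|^2\rangle_0$. We set

$$b=\langle\partial_1\hat v_1\rangle_0=\frac{d-1}d\langle r^{-1}\rangle_0\quad(d\ge2),\qquad B=\|\nabla\hat v_1\|_0^2=\frac{d-1}{d(d-2)}\quad(d\ge3).$$

For $d\geq3$ we have $\langle r^{-2}\rangle_0=1/(d-2)$ and $\langle r^{-1}\rangle_0=\Gamma((d-1)/2)/[\sqrt2\,\Gamma(d/2)]$. Hence

$$\theta_d=b^2/B<1,\qquad c_d:=b/B=(d-2)\langle r^{-1}\rangle_0\le\sqrt{d-2}.$$

### A. Stationary identities

We rely on the following known facts [18]. Let $\mathbf F$ be a measurable drift of at most linear growth, with $\mathbf F\cdot\mathbf v\le C-r^2/C$. Then $\dot{\mathbf v}=\mathbf F+\sqrt2\boldsymbol\xi$ has a unique stationary law. This law has all moments and a positive continuous density $\rho\in W^{1,2}_{\rm loc}$. Moreover $\nabla\rho/\rho=\Pi\mathbf F$, where $\Pi$ is the orthogonal projection in $L^2(\rho)$ onto the closure $\mathcal G$ of $\{\nabla\psi:\psi\in C_c^\infty\}$.

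By cutoff and mollification, $\mathcal G$ contains $\mathbf v$ and the gradients of Lipschitz functions. Hence

$$\mathbf u-\mathbf f=\Pi\mathbf g.\tag{S1}$$

Since $\int\nabla\rho=0$, we get $\langle\mathbf u\rangle=\mathbf V=\langle\mathbf g\rangle+\mathbf f$. Consequently

$$\|\mathbf u-\mathbf f\|^2=A^2(1+K),\qquad\langle(\mathbf u-\mathbf V)\cdot\nabla\psi\rangle=\langle(\mathbf g-\mathbf A)\cdot\nabla\psi\rangle\quad(\nabla\psi\in\mathcal G).\tag{S2}$$

Testing (S1) against $\mathbf v$ gives the energy balance

$$W=d-\langle(1-\alpha)r^2\rangle\le d.\tag{S3}$$

For $d=1$ the stationary current in velocity space vanishes, so $u=g+f$.

For $d\ge3$, the space $\mathcal G$ also contains $\nabla\psi$ for every smooth function $\psi(\hat{\mathbf v})$. Indeed, multiplying $\psi$ by $\min(1,r/a)$ changes its gradient by $O(a^{d-2})$ in squared norm. As $\mathbf g\cdot\nabla\psi=0$,

$$\langle(\mathbf u-\mathbf f)\cdot\nabla\psi(\hat{\mathbf v})\rangle=0.\tag{S4}$$

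At $\mathbf f=0$, integration by parts gives $\int\rho\,\nabla^2\psi=0$. The integral in (6) is thus weakly harmonic on the sphere, and so constant.

Next we compare $\rho$ with $M$. Put $\rho=Mq^2$ with $q>0$, so that $\|q\|_0=1$ and $\|\nabla q\|_0^2=\sigma/4$. The Gaussian Poincaré inequality gives $1-\langle q\rangle_0^2\le\sigma/4$. Therefore

$$\|q-1\|_0^2=2(1-\langle q\rangle_0)\le\sigma/2.\tag{S5}$$

For any field $X$ we have $\big|\|X\|-\|X\|_0\big|\le\|X(q-1)\|_0$. For bounded $X$, (S5) then yields

$$\big|\|X\|-\|X\|_0\big|\le\sqrt\sigma\,\sup|X|,\qquad|\langle X\rangle-\langle X\rangle_0|\le2\sqrt\sigma\,\sup|X|.\tag{S6}$$

For $d=1$, Sobolev's inequality shows in addition that $q\to1$ uniformly on $[-1,1]$ as $\sigma\to0$.

For $d\ge3$, integrate $p^2$ against $\nabla\cdot(M\mathbf v/r^2)=M[(d-2)/r^2-1]$. This gives the Hardy inequality

$$(d-2)\|p/r\|_0^2\le\|p\|_0^2+2\|p/r\|_0\|\nabla p\|_0 .$$

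With $p=q-1$ and $Y=\sqrt{d-2}\,\|p/r\|_0$, it implies $Y^2\le\sigma/2+Y\sqrt\sigma$. Hence

$$\sqrt{d-2}\,\|(q-1)/r\|_0\le\tfrac12(1+\sqrt3)\sqrt\sigma.\tag{S7}$$

### B. Lower bounds

Choose the first axis along $\mathbf A$. In proving (i) we may pass to a subsequence with $K$ bounded. Then $\sigma=|\mathbf V|^2+KA^2=O(A^2)$.

*Case $d\ge3$.* Let $\mathbf X=\mathbf e_1-c_d\nabla\hat v_1$. By (S4), $\langle(\mathbf u-\mathbf f)\cdot\mathbf X\rangle=A$. Cauchy–Schwarz and (S2) give $(1+K)^{-1/2}\le\|\mathbf X\|$. Also

$$\|\mathbf X\|_0^2=1-2c_db+c_d^2B=1-\theta_d,\qquad|\mathbf X|\le1+c_d/r .$$

By (S5) and (S7),

$$\|\mathbf X\|\le\sqrt{1-\theta_d}+\left(\tfrac1{\sqrt2}+\tfrac{1+\sqrt3}2\right)\sqrt\sigma .$$

The bracket is smaller than $2.1$. This proves (7), and (i) follows.

*Case $d=2$.* Use $\psi=v_1/\max(r,a)$ in (S2). For $r>a$ we have $\mathbf g\cdot\nabla\psi=0$, and for $r<a$ we have $|\mathbf g\cdot\nabla\psi|\le\epsilon$. Thus

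$$\sqrt h\,\|\nabla\psi\|\ge A\langle\partial_1\psi\rangle-\epsilon\,\mathrm{Prob}(r<a).\tag{S8}$$

Take $a=A^{1/2}/\ln(1/A)$. By (S5), $\mathrm{Prob}(r<a)\le a^2+\sigma=o(A)$. Since $|\nabla\psi|\le1/a$ and $\sqrt\sigma/a\to0$, (S6) gives

$$\langle\partial_1\psi\rangle\to b=\sqrt{\pi/8},\qquad\|\nabla\psi\|^2\simeq\tfrac12\ln(1/a)\simeq\tfrac14\ln(1/A).$$

Inserting these in (S8) gives $K\ge(1-o(1))\,\pi/[2\ln(1/A)]$.

*Case $d=1$.* From $u=g+f$ and $g\le\epsilon|v|$,

$$h=\langle(g-A)^2\rangle\ge\langle(A-\epsilon|v|)_+^2\rangle\simeq\frac1{\sqrt{2\pi}}\,\frac{2A^3}{3\epsilon}.$$

The last step uses $q\to1$ near the origin. This completes the proof of (i).

### C. Optimal friction laws

Let $\delta\to0$, with $|\mathbf f|\le\Lambda\delta$ for some fixed $\Lambda$. Constants $C$ depend only on $d$, $\epsilon$ and $\Lambda$.

*Case $d=1$.* The law (8) is admissible and has $\sqrt\sigma\le(\Lambda+1)\delta$. So $q\to1$ near the origin, and

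$$A=\delta-O(\delta^2),\qquad h\le\langle(g-\delta)^2\rangle\simeq\frac{2\delta^3}{3\epsilon\sqrt{2\pi}} .$$

Together with (i), this gives $K\simeq K_1(A)$.

*Case $d\ge2$.* For small $a$ define

$$\zeta=\min(1,r^2/a^2),\qquad c=\frac{\langle\zeta/r\rangle_0}{\langle\zeta/r^2\rangle_0},\qquad\chi=(r-c)\zeta .$$

Then $\langle\chi/r^2\rangle_0=0$. As $a\to0$, we have $c\to c_d$ for $d\ge3$, and $c\simeq\sqrt{\pi/2}/\ln(1/a)$ for $d=2$. With $\mu(r)=r^{d-1}e^{-r^2/2}$, set

$$k=\chi'-(d-1)I,\qquad I(r)=\frac1{\mu(r)}\int_0^r\frac{\mu(s)\chi(s)}{s^2}\,ds,$$

$$\mathbf g^0=k(r)\cos\vartheta\,\hat{\mathbf v},\qquad\phi=\chi(r)\cos\vartheta,\qquad\mathbf w=\mathbf g^0-\nabla\phi .$$

Since $\nabla^2\cos\vartheta=-(d-1)\cos\vartheta/r^2$,

$$\nabla\cdot(M\mathbf w)=(d-1)M\cos\vartheta\left[-\frac{(\mu I)'}\mu+\frac\chi{r^2}\right]=0.\tag{S9}$$

We bound $k$ in three ranges.

- For $r\le a$, we have $|\chi|\le(a+c)r^2/a^2$ and $|\chi'|\le3(a+c)r/a^2$. Hence $|k|\le Cr/a^2$.
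- For $a<r\le1$, we have $\chi'=1$ and $|I|\le Cr^{1-d}\int_0^r(s+c)\zeta s^{d-3}ds\le C/r$. When $d=2$ this uses $c\ln(1/a)\le C$.
- For $r>1$, we have $I=-\mu^{-1}\int_r^\infty\mu\chi s^{-2}ds$, which is bounded.

It follows that, with $C_0$ depending only on $d$,

$$|k|\le C_0r/a^2,\qquad|\mathbf g^0|+|\nabla\phi|\le C/a,\qquad\|\mathbf g^0\|_0^2\le C\ln(1/a).$$

Our friction law is

$$\mathbf g=\delta\,\mathbf g^0,\qquad a^2=C_0\delta/\epsilon.\tag{S10}$$

It is admissible, because $\alpha=\delta k\cos\vartheta/r$ is odd and $|\alpha|\le\epsilon$.

We first compute its Maxwellian averages. Put $R=a^{d-2}(a+c)^2$. The function $\chi$ differs from $r-c$ only for $r<a$. Using $\langle\chi/r^2\rangle_0=0$,

$$\langle\chi'^2\rangle_0=1+O(R),\qquad\langle\chi^2/r^2\rangle_0=\langle\chi/r\rangle_0+O(R)=1-c\langle r^{-1}\rangle_0+O(R).$$

By (S9), $\langle\mathbf w\rangle_0=0$. Also $\langle r\rangle_0=(d-1)\langle r^{-1}\rangle_0$. Hence

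$$\begin{aligned}\|\nabla\phi\|_0^2&=\tfrac1d\langle\chi'^2+(d-1)\chi^2/r^2\rangle_0=1-cb+O(R),\\ \langle\mathbf g^0\rangle_0&=\langle\mathbf v\phi\rangle_0=\tfrac1d\langle r\chi\rangle_0\,\mathbf e_1=[1-cb+O(R)]\,\mathbf e_1 .\end{aligned}\tag{S11}$$

We now pass to the true stationary state. By (S1) and (S6),

$$\sqrt\sigma\le|\mathbf f|+\delta\|\mathbf g^0\|\le C\delta\sqrt{\ln(1/a)}+C(\delta/a)\sqrt\sigma .$$

Since $\delta/a\to0$, the last term can be absorbed, and

$$\nu:=\sqrt\sigma/a\le Ca\sqrt{\ln(1/a)} .$$

Applying (S6) again gives

$$\mathbf A=\delta[\langle\mathbf g^0\rangle_0+O(\nu)],\qquad\langle\mathbf w\rangle=O(\nu),\qquad\|\nabla\phi\|=\|\nabla\phi\|_0+O(\nu).\tag{S12}$$

Furthermore $\langle\mathbf u\cdot\mathbf w\rangle=\int\nabla(\rho/M)\cdot M\mathbf w=0$ by (S9). There is no boundary term because $\mathbf w$ is bounded and $\rho$ is integrable. Let $N=\|\mathbf u-\mathbf f\|$. Then (S1) gives

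$$N^2=\langle(\mathbf u-\mathbf f)\cdot\mathbf g\rangle=\delta\langle(\mathbf u-\mathbf f)\cdot\nabla\phi\rangle-\delta\,\mathbf f\cdot\langle\mathbf w\rangle\le\delta N\|\nabla\phi\|+C\delta^2\nu .$$

Thus $N\le\delta(\|\nabla\phi\|_0+C\nu)$. Combining this with (S2), (S11) and (S12),

$$1+K\le\frac1{1-cb}+O(R+\nu).$$

For $d\ge3$, we have $cb\to\theta_d$ and $R+\nu\to0$. For $d=2$, we have $cb\simeq\pi/[2\ln(1/\delta)]$ and $R+\nu=o(c)$. In both cases, together with (i), $K\simeq K_d(A)$.

Finally, $\mathbf A/\delta\to(1-\theta_d)\mathbf e_1$, with the convention $\theta_1=\theta_2=0$. So the choice $\delta=|\mathbf v_a|\sqrt{m/T}/(1-\theta_d)$ produces the prescribed drift.

*Lift forces.* Identity (S1) does not require collinearity. For $\mathbf g=\min(\epsilon r,\delta)\mathbf e_1$ it gives $\sqrt\sigma\le(\Lambda+1)\delta$ and

$$h\le\|\mathbf g-\delta\mathbf e_1\|^2\le\delta^2\,\mathrm{Prob}(r<\delta/\epsilon).$$

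The probability tends to zero by (S6). Hence $A\simeq\delta$ and $K\to0$.

### D. Convergence of trajectories

Take the laws (8) or (S10) in their stationary state. They satisfy $\sup|\mathbf g|\le C\sqrt\delta$ and $\|\mathbf g\|\le C\delta\sqrt{\ln(1/\delta)}$, and $\langle r^2\rangle\le C$ by (S3). Integrating the equation of motion gives

$$\mathbf x_t-\mathbf x_0=(\mathbf f+\langle\mathbf g\rangle_0)t+\sqrt2\int_0^t\boldsymbol\xi\,ds+\mathbf v_0-\mathbf v_t+\int_0^t(\mathbf g-\langle\mathbf g\rangle_0)\,ds .$$

Physical time and position are proportional to $\tau=\delta^2t$ and $\delta\mathbf x$. On this scale the first two terms give (5), and $\mathbf v_0-\mathbf v_t$ is negligible.

For the last term, let $P_s$ be the Ornstein–Uhlenbeck semigroup and put $\boldsymbol\Psi=\int_0^\infty P_s(\mathbf g-\langle\mathbf g\rangle_0)\,ds$. Mehler's formula gives $|\nabla P_s\mathbf g|\le C(e^{2s}-1)^{-1/2}\sup|\mathbf g|$, so $|\nabla\boldsymbol\Psi|\le C\sqrt\delta$. By the Itô formula for $W^{2,p}_{\rm loc}$ functions [19], the last term equals

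$$\boldsymbol\Psi(\mathbf v_0)-\boldsymbol\Psi(\mathbf v_t)+\int_0^t(\mathbf g+\mathbf f)\cdot\nabla\boldsymbol\Psi\,ds+\sqrt2\int_0^t\boldsymbol\xi\cdot\nabla\boldsymbol\Psi\,ds .$$

Multiplied by $\delta$, this has $L^1$ norm at most

$$C\left(\delta^{3/2}+\tau\sqrt{\delta\ln(1/\delta)}+\sqrt{\tau\delta}\right)\to0 .$$

The displacement thus converges to that of (5) in $L^1$ at each time. This completes the proof of (ii).

### E. External fields

Set $\gamma=T=1$ and let $\mathbf x$ lie on a torus. We keep the reduced velocity but use physical time and force. Let $\rho(\mathbf x,\mathbf v)$ be a stationary solution of the Kramers equation and $\mathbf u=\nabla_v\ln(\rho/M)$, so that $\dot S=m^{-1}\int\rho|\mathbf u|^2$. The density, flux and active flux are

$$n_m=\int\rho\,d\mathbf v,\qquad\mathbf j_m=m^{-1/2}\!\int\rho\,\mathbf u\,d\mathbf v,\qquad\mathbf j^a_m=m^{-1/2}\!\int\rho\,\mathbf g\,d\mathbf v .$$

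We may pass to a subsequence with $\dot S$ bounded.

Apply (S5) and (S7) at each $\mathbf x$ and integrate. Then $\sqrt{\rho/M}-\sqrt{n_m}\to0$ in $L^2(M\,d\mathbf x\,d\mathbf v)$, also after multiplication by $1/r$. The same holds after multiplication by $r$, since $\nabla\cdot(M\mathbf v)=M(d-r^2)$ gives $\|rp\|_0^2\le d\|p\|_0^2+2\|rp\|_0\|\nabla p\|_0$. Therefore

$$\int\rho\,\Phi-\int n_mM\,\Phi\to0\qquad\text{whenever }|\Phi|\le C(r^2+r^{-2}).\tag{S13}$$

For a smooth periodic field $\mathbf z(\mathbf x)$, let $\psi=\mathbf z\cdot(\hat{\mathbf v}-b\mathbf v)$. This is a legitimate test function by the cutoff argument of Sec. A, because $\int\rho/r^2$ and $\int\rho r^2$ are finite. Stationarity reads

$$m^{-1/2}\int\rho\,(\mathbf u-\mathbf g)\cdot\nabla_v\psi=\int\rho\,(\mathbf v\cdot\nabla_x\psi+\mathbf f\cdot\nabla_v\psi).$$

The right side tends to zero by (S13), since $\langle v_i\hat v_j\rangle_0=\langle\partial_i\hat v_j\rangle_0=b\,\delta_{ij}$. On the left, collinearity gives $\mathbf g\cdot\nabla_v\psi=-b\,\mathbf z\cdot\mathbf g$.

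Let $\mathbf y(\mathbf x)$ be another smooth field and $\mathbf Z=\mathbf y+\nabla_v\psi$. From $\dot S\ge2m^{-1/2}\int\rho\,\mathbf u\cdot\mathbf Z-\int\rho|\mathbf Z|^2$ and (S13) we obtain

$$\liminf\dot S\ge\int\left[2\mathbf y\cdot\mathbf j-n|\mathbf y|^2-2b\,n\,\mathbf z\cdot\mathbf v_a-(B-b^2)\,n|\mathbf z|^2\right]d\mathbf x .$$

The supremum over $\mathbf y$ and $\mathbf z$ is (9), because $b^2/(B-b^2)=\kappa_d$.

### F. Efficiency and power

Suppose $W=\mathbf V\cdot\mathbf A-|\mathbf V|^2>0$, and put $\lambda=\mathbf V\cdot\mathbf A/A^2$. Then $|\mathbf V|<A$ and $0<\lambda<1$. Moreover

$$W\le A^2\lambda(1-\lambda),\qquad1-\eta_T\ge\frac{\lambda^2+K}{\lambda+K},$$

with equality in both when $\mathbf V\parallel\mathbf A$. So $\eta_T\ge1-\Delta$ requires

$$(1-\Delta)K\le\lambda(\Delta-\lambda)\le\Delta^2/4.\tag{S14}$$

The first inequality is also sufficient when $\mathbf V\parallel\mathbf A$. Solving the outer inequality for $1-\Delta$ gives $\eta_T\le(\sqrt{1+K}-\sqrt K)^2$. With (i) and (ii), this proves (10).

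Now let $\Delta\to0$, with no assumption on $A$. By (S14), $K\to0$. By (S3), $\sigma\le d\Delta/(1-\Delta)\to0$. For $d\ge3$ these two limits contradict (7), which proves the existence of the threshold.

For $d\le2$, use (S8) at fixed $a$; it holds for $d=1$ as well. Since $h\le\sigma\to0$, (S6) gives

$$\limsup A\le\epsilon\,\frac{\mathrm{Prob}_0(r<a)}{\langle\partial_1\psi\rangle_0}.$$

The right side vanishes as $a\to0$. Hence $A\to0$, and (i) applies.

For $d=1$, (i) and (S14) give

$$W\le(1+o(1))\,\frac{9\pi}2\,\epsilon^2\lambda^3(\Delta-\lambda)^2 .$$

The polynomial is largest on $[0,\Delta]$ at $\lambda=3\Delta/5$, where it equals $108\Delta^5/3125$. For $d=2$, they give $\ln(1/A)\ge(2\pi-o(1))/\Delta^2$, while $W\le A^2$. These are the upper bounds in (11).

To attain them, take the laws of Sec. C with $\mathbf f=-(1-\lambda_0)\langle\mathbf g\rangle_0$, where $\lambda_0=3\Delta/5$ for $d=1$ and $\lambda_0=\Delta/2$ for $d=2$. By symmetry $\mathbf V\parallel\mathbf A$. Fix $0<s<1$ and choose $\delta$ so that

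$$K_d(\delta)=(1-s)\lambda_0(\Delta-\lambda_0).$$

Then $\lambda-\lambda_0$ is $O(\delta)$ for $d=1$ and $O(\nu)$ for $d=2$. In both cases it is $o(\Delta)$. Hence (S14) holds for small $\Delta$, and $W\simeq\delta^2\lambda_0$. Letting $s\to0$ gives (11).

---

## References

[1] P. Romanczuk, M. Bär, W. Ebeling, B. Lindner, and L. Schimansky-Geier, Eur. Phys. J. Special Topics **202**, 1 (2012).

[2] C. Bechinger *et al.*, Rev. Mod. Phys. **88**, 045006 (2016).

[3] A. Celani, S. Bo, R. Eichhorn, and E. Aurell, Phys. Rev. Lett. **109**, 260603 (2012).

[4] K. Kawaguchi and Y. Nakayama, Phys. Rev. E **88**, 022147 (2013).

[5] J. Birrell, arXiv:1709.06981.

[6] S. Shankar and M. C. Marchetti, arXiv:1804.03099.

[7] R. García-García, P. Collet, and L. Truskinovsky, *Drift induced by dissipation*, arXiv:1808.00247.

[8] A. Dechant and S.-i. Sasa, Phys. Rev. E **97**, 062101 (2018).

[9] M. P. Leighton and D. A. Sivak, Phys. Rev. E **109**, L012101 (2024).

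[10] X.-K. Guo and Z. Huang, arXiv:2610.34112.

[11] E. Aghion and S. Das, arXiv:2612.15089.

[12] J. S. Lee, J.-M. Park, and H. Park, arXiv:1907.06221.

[13] T. Van Vu, V. T. Vo, R. Bao, and K. Saito, arXiv:2608.20013.

[14] K. H. Kim and H. Qian, Phys. Rev. Lett. **93**, 120602 (2004); D. Chaudhuri, Phys. Rev. E **94**, 032603 (2016).

[15] K. Itô and H. P. McKean, *Diffusion Processes and Their Sample Paths* (Springer, 1965).

[16] O. Kedem and S. R. Caplan, Trans. Faraday Soc. **61**, 1897 (1965).

[17] N. Shiraishi, K. Saito, and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016); P. Pietzonka and U. Seifert, Phys. Rev. Lett. **120**, 190602 (2018).

[18] V. I. Bogachev and M. Röckner, J. Funct. Anal. **133**, 168 (1995); V. I. Bogachev, N. V. Krylov, M. Röckner, and S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations* (AMS, 2015), Chaps. 1–4.

[19] N. V. Krylov, *Controlled Diffusion Processes* (Springer, 1980), Chap. 2.
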